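\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\p}{\varphi}
\newcommand{\cp}{C_{\varphi}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ig}{\widetilde{\nabla}}
\newcommand{\il}{\widetilde{\Delta}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Spectra of composition operators on the ball]{Spectra of composition operators on the ball with an attracting fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\p$ be an analytic self-map of the unit ball of $\C^N$ with an attracting fixed point $a$, and suppose that the composition operator $\cp$ is bounded on the Hardy space or on a standard weighted Bergman space. We show that the essential spectrum of $\cp$ is a closed disk centered at the origin, and that the spectrum is obtained by adjoining $1$ and the products of eigenvalues of $\p'(a)$. Neither univalence nor boundary regularity is assumed. For maps analytic on the closed ball we compute the radius of the disk from second order boundary data of the iterates. Already for $N=2$ this radius can be arbitrarily large.
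\end{abstract}

\maketitle

\section{Introduction}

Let $\B$ be the open unit ball of $\C^N$ and let $\Sp$ be its boundary. For $t\geq N$ we write $H_t$ for the Hilbert space of analytic functions on $\B$ with reproducing kernel
$$K_w(z)=(1-\langle z,w\rangle)^{-t}.$$
Thus $H_N$ is the Hardy space, and for $t>N$ we have the Bergman space with weight $(1-|z|^2)^{t-N-1}$. An analytic self-map $\p$ of $\B$ induces the composition operator $\cp f=f\circ\p$. This operator is always bounded when $N=1$, but it need not be when $N\geq2$, which is the case that concerns us. We study its spectrum under the hypothesis
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
\cp\mbox{ is bounded on }H_t,\ \p(a)=a\mbox{ for some }a\mbox{ in }\B,\mbox{ and}\\
\mbox{every eigenvalue of }\p'(a)\mbox{ has modulus less than one.}
\end{array}\right.
\end{equation}
The $n^{th}$ iterate of $\p$ is written $\p_n$. We let $\Pi(\p)$ be the set of all finite products of eigenvalues of $\p'(a)$, with repetitions allowed and with the empty product $1$ included. The essential norm, essential spectrum and essential spectral radius of an operator $T$ are denoted by $\|T\|_e$, $\sigma_e(T)$ and $r_e(T)$.

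In one variable, Kamowitz \cite{kam} found the spectrum for non-inner maps which are analytic on the closed disk and have an interior fixed point. In the ball, MacCluer \cite{mac} showed that a compact $\cp$ on the Hardy space has spectrum $\Pi(\p)\cup\{0\}$. The result closest to ours is due to Cowen and MacCluer \cite{cm}; see also Chapter 7 of \cite{cmbook}. For a univalent $\p$ which fixes the origin and is not unitary on any slice, they place a disk inside the spectrum by combining kernel functions along orbits into approximate eigenvectors of $\cp^*$. When $N=1$ they identify the radius of this disk as $r_e(\cp)$, and so obtain the whole spectrum. When $N\geq2$ they obtain only the inclusion. Their description has since been carried to other spaces on the disk \cite{ms}, \cite{zheng}, and to algebras of bounded analytic functions in several variables \cite{ggl}. For the Hardy and Bergman spaces of the ball the problem has, to our knowledge, remained open, even for univalent maps and even for maps analytic on the closed ball.

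Our main result, Theorem~\ref{main}, solves it for every map satisfying (\ref{hyp}):
$$\sigma_e(\cp)=\{\lambda:|\lambda|\leq r_e(\cp)\}\quad\mbox{and}\quad\sigma(\cp)=\sigma_e(\cp)\cup\Pi(\p).$$
The condition on the eigenvalues cannot simply be dropped, as unitary maps show. We do not determine the spectrum when $\p'(a)$ has an eigenvalue of modulus one, or when $\p$ has no fixed point in $\B$.

The proof bears a resemblance to the work of Kriete, MacCluer and Moorhouse \cite{kmm} on composition $C^*$-algebras, which builds on \cite{km}. They bound a linear combination of composition operators from below by testing it against normalized kernel functions near the boundary. In the limit, terms with different boundary data cannot cancel one another, so all but the desired terms may be discarded. Bourdon \cite{bourdon} has used the relations in \cite{km} to compute spectra for a class of maps of the disk with boundary smoothness. Here the linear combination is the formal resolvent
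$$\sum_{j=0}^{\infty}\lambda^{-j-1}C_{\p_j},$$
and we isolate a single large term in it. There are two differences. First, the kernels must be fed to the operators themselves, since in the ball the adjoints see too little. Second, a general $\p$ has no boundary data with which to tell the terms apart, so we separate them by multiplying the kernel by a bounded function built from the iterates.

For maps analytic on the closed ball, the boundary data reappear. In Section 4 we evaluate the limit of the kernel test, in analogy with the limit along horocycles in \cite{kmm}, and obtain an explicit formula for $r_e(\cp)$. It involves second derivatives of the iterates. In Section 5 we use it to exhibit entire self-maps of the ball in $\C^2$ which satisfy (\ref{hyp}) and have arbitrarily large spectral radius. By contrast, an interior fixed point forces spectral radius one in the disk \cite{cmbook}, and for linear-fractional maps of the ball \cite{jury}.

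\section{Kernel functions and the essential norm}

We begin with some standard geometry, for which we refer to \cite{rudin} and \cite{zhu}. For $w$ in $\B$ let $b_w$ be the involutive automorphism of $\B$ exchanging $0$ and $w$. Put $\rho(z,w)=|b_w(z)|$ and $D(w,r)=\{z:\rho(z,w)<r\}$. Then $\rho$ is a metric, and analytic self-maps of $\B$ do not increase it. If $dv$ is normalized volume, the measure $d\iota=(1-|z|^2)^{-N-1}dv$ is invariant under automorphisms. We also have
$$1-\langle b_w(z),w\rangle=\frac{1-|w|^2}{1-\langle z,w\rangle},\qquad
1-\rho(z,w)^2=\frac{(1-|z|^2)(1-|w|^2)}{|1-\langle z,w\rangle|^2}.$$
The second identity gives $\rho(z,w)\geq\big||z|-|w|\big|/(1-|z||w|)$, and so
\begin{equation}\label{rho}
\rho(z,w)\geq\frac{|x-1|}{x+1},\quad\mbox{where }x=\frac{1-|z|}{1-|w|}.
\end{equation}
In particular $1/3\leq x\leq3$ for $z$ in $D(w,1/2)$.

The normalized kernels $k_w=K_w/\|K_w\|$ tend weakly to zero as $|w|\rightarrow1$. Here $\|K_w\|^2=(1-|w|^2)^{-t}$, and
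\begin{equation}\label{kernel}
|k_w|\leq2^t\|K_w\|\ \mbox{ on }\B,\qquad |k_w|\geq2^{-t}\|K_w\|\ \mbox{ on }D(w,1/2).
\end{equation}
Multiplication by an analytic function of modulus at most one is a contraction on $H_t$. We write $H_t^{(m)}$ for the subspace of functions vanishing to order at least $m$ at the origin. It has finite codimension, and its unit ball tends to zero uniformly on compact sets as $m\rightarrow\infty$.

The invariant Laplacian, normalized as
$$\il u=(1-|z|^2)\sum_{j,k=1}^N(\delta_{jk}-z_j\overline{z_k})\frac{\partial^2u}{\partial z_j\partial\overline{z_k}},$$
commutes with automorphisms. For analytic $f$, the invariant gradient $\ig f(z)=\nabla(f\circ b_z)(0)$ satisfies $|\ig f|^2=\il|f|^2\geq(1-|z|^2)^2|\nabla f|^2$. If $F=(F_1,\dots,F_N)$ is a map, we put $|\ig F|^2=\sum|\ig F_l|^2$. Finally, let
$$dm_t=(1-|z|^2)^t\,d\iota.$$
In this section, constants depend only on $N$ and $t$.

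Part (a) of the first lemma is a well-known Littlewood--Paley estimate. Part (b) is a variant of Uchiyama's lemma (see \cite{nik}). The factor $\epsilon$ in it will keep certain measures from concentrating at a few points.

\begin{lemma}\label{green}
\begin{itemize}
\item[(a)] For $f$ analytic in $\B$, the quantities $\|f\|^2$ and $|f(0)|^2+\int_{\B}|\ig f|^2\,dm_t$ are comparable.
\item[(b)] Let $F$ be a scalar analytic function on $\B$ with $|F|<1$, let $\xi\in\C$, and let $0<\epsilon\leq1$. Then for every $h$ in $H_t$,
$$\int_{\{|F-\xi|<\epsilon\}}|h|^2|\ig F|^2\,dm_t\leq C\epsilon\|h\|^2.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be smooth with $\il u\geq0$, and let $U(x)$ be its mean over the sphere of radius $\sqrt{x}$. Since $\il$ commutes with unitary maps, the mean of $\il u$ over this sphere is
$$(1-x)\left[(N-x)U'+x(1-x)U''\right]=x^{1-N}(1-x)^{N+1}\left(x^N(1-x)^{1-N}U'\right)'.$$
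It follows that
$$\int_{\{|z|^2<x\}}\il u\,d\iota=Nx^N(1-x)^{1-N}U'(x).$$
Thus $U'\geq0$, and Tonelli's theorem gives
\begin{equation}\label{radial}
\int_{\B}\il u\,dm_t=Nt\int_0^1x^N(1-x)^{t-N}U'(x)\,dx.
\end{equation}
For $u=|f|^2$ we have $U(x)=\sum a_kx^k$, where $a_k$ is the mean square on $\Sp$ of the homogeneous part of $f$ of degree $k$. By Stirling's formula the right side of (\ref{radial}) is comparable to $\sum_{k\geq1}k^{N-t}a_k$, while $\|f\|^2$ is comparable to $\sum_{k\geq0}(k+1)^{N-t}a_k$. This proves (a).

In (b) we may assume $|\xi|\leq2$, since otherwise the domain of integration is empty. Take $u=|h|^2e^{\chi}$ with $\chi=\frac12\log(|F-\xi|^2+\epsilon^2)$, so that $0\leq u\leq4|h|^2$. The Levi form of $u$ is
$$e^{\chi}\left(|\partial h+h\,\partial\chi|^2+\frac{\epsilon^2|h|^2|\partial F|^2}{2(|F-\xi|^2+\epsilon^2)^2}\right).$$
Hence $\il u\geq0$ everywhere, and $\il u\geq|h|^2|\ig F|^2/(6\epsilon)$ where $|F-\xi|<\epsilon$. It remains to bound the integral on the right side of (\ref{radial}). If $t=N$, it is at most $\sup U\leq4\|h\|^2$. If $t>N$, it is at most
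$$\int_0^1(1-x)^{t-N}U'(x)\,dx\leq(t-N)\int_0^1(1-x)^{t-N-1}U(x)\,dx\leq C\|h\|^2.\qedhere$$
\end{proof}

Next we show that the essential norm of a composition operator is detected on the preimage of one small ball $D(w,\delta)$. For an analytic self-map $\psi$ of $\B$ and $0<\delta\leq1/4$, define
$$M_{\delta}(\psi,w)=\|K_w\|^2\int_{\psi^{-1}(D(w,\delta))}|\ig(b_w\circ\psi)|^2\,dm_t.$$
This quantity takes the place of the Nevanlinna counting function in Shapiro's essential norm formula \cite{shapiro}. Apply Lemma~\ref{green}(b), with $\xi=0$, $\epsilon=1$ and $h=k_w\circ\psi$, to each coordinate of $b_w\circ\psi$. Together with (\ref{kernel}) this gives
\begin{equation}\label{Mupper}
M_{\delta}(\psi,w)\leq C\|C_{\psi}k_w\|^2.
\end{equation}

\begin{lemma}\label{local}
If $C_{\psi}$ is bounded on $H_t$ and $0<\delta\leq1/4$, then
$$\|C_{\psi}\|_e^2\leq C\delta^{-2N}\limsup_{|w|\rightarrow1}M_{\delta}(\psi,w).$$
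\end{lemma}

\begin{proof}
Choose a maximal set $\{w_i\}$ in $\B$ whose points are at mutual distance at least $\delta$. The balls $D(w_i,\delta)$ cover $\B$. The balls $D(w_i,\delta/2)$ are disjoint, and each has $\iota$-measure at least $(\delta/2)^{2N}$. It follows that a compact set contains only finitely many $w_i$, and that no point lies in more than $C\delta^{-2N}$ of the balls $D(w_i,1/2)$.

Suppose $\psi(z)$ lies in $D(w,\delta)$. Since $f\circ\psi=(f\circ b_w)\circ(b_w\circ\psi)$, the chain rule gives
$$|\ig(f\circ\psi)(z)|^2\leq|\ig(b_w\circ\psi)(z)|^2\sup_{|u|<1/4}|\nabla(f\circ b_w)(u)|^2.$$
By the sub-mean value property and invariance, the supremum is at most
$$C\int_{D(w,1/2)}|\ig f|^2\,d\iota\leq C\|K_w\|^2\int_{D(w,1/2)}|\ig f|^2\,dm_t.$$
Lemma~\ref{green}(a) now yields
$$\|C_{\psi}f\|^2\leq C|f(\psi(0))|^2+C\sum_iM_{\delta}(\psi,w_i)\int_{D(w_i,1/2)}|\ig f|^2\,dm_t.$$
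Let $\theta$ exceed the upper limit in the statement. The terms with $M_{\delta}(\psi,w_i)\leq\theta$ contribute at most $C\delta^{-2N}\theta\|f\|^2$. Only finitely many terms remain, and they involve $f$ only on a compact set. They therefore tend to zero uniformly on the unit ball of $H_t^{(m)}$ as $m\rightarrow\infty$. Since $H_t^{(m)}$ has finite codimension, $\|C_{\psi}\|_e^2\leq C\delta^{-2N}\theta$.
\end{proof}

Combining Lemma~\ref{local} for $\delta=1/4$ with (\ref{Mupper}), and recalling that $k_w\rightarrow0$ weakly, we recover a known estimate; compare Choe \cite{choe}.

\begin{cor}\label{kappa}
Suppose $C_{\psi}$ is bounded on $H_t$, and let $\kappa(\psi)=\limsup_{|w|\rightarrow1}\|C_{\psi}k_w\|^2$. Then
$$\kappa(\psi)\leq\|C_{\psi}\|_e^2\leq C\kappa(\psi).$$
\end{cor}

\section{Maps with an attracting fixed point}

In this section we determine the spectrum for every $\p$ satisfying (\ref{hyp}). The operator $C_{b_a}$ is bounded and invertible on $H_t$, so we may replace $\p$ by $b_a\circ\p\circ b_a$ and assume that $a=0$. The Schwarz lemma then gives $|\p(z)|\leq|z|$.

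Two lemmas come first. The geometric growth of $1-|\p_k(w)|$ used in the first of them also underlies the interpolating sequences of \cite{kam} and \cite{cm}.

\begin{lemma}\label{orbits}
There are an integer $s\geq1$ and constants $\gamma>0$ and $0<\omega\leq1$, depending only on $\p$, with the following properties.
\begin{itemize}
\item[(a)] For all $z$ in $\B$ and $k\geq0$, $|\p_k(z)|\leq\exp\left(-\gamma(1-|z|)\lfloor k/s\rfloor\right)$.
\item[(b)] For each $n$, we have $\prod_{k=1}^n\rho(w,\p_k(w))\geq\omega$ whenever $w$ is sufficiently close to $\Sp$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $s$ so that $\alpha=\|\p'(0)^s\|<1$, and put $\gamma=(1-\alpha)/2$. For unit vectors $\zeta$ and $\eta$, the function $x\mapsto\langle\p_s(x\zeta),\eta\rangle/x$ is bounded by $1$ in the unit disk and by $\alpha$ at the origin. The Schwarz--Pick lemma gives
\begin{equation}\label{onestep}
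|\p_s(z)|\leq|z|\,\frac{|z|+\alpha}{1+\alpha|z|}\leq|z|\left(1-\gamma(1-|z|)\right).
\end{equation}
As $|\p_k(z)|$ is non-increasing in $k$, part (a) follows by iteration.

Put $\mu=1+\gamma/2$. By (\ref{onestep}), $1-|\p_s(z)|\geq\mu(1-|z|)$ when $|z|\geq1/2$. Fix $n$ and suppose that $\mu^n(1-|w|)\leq1/2$. Then
$$1-|\p_{js}(w)|\geq\mu^j(1-|w|),\qquad 0\leq j\leq n.$$
This follows by induction on $j$, because the left side is at least $1/2$ once the orbit has entered $\frac12\B$. From (\ref{rho}) we obtain
$$\rho(w,\p_k(w))\geq\frac{\mu^j-1}{\mu^j+1}\qquad\mbox{if }1\leq j\leq n\mbox{ and }k\geq js.$$
For $1\leq k<s$, the triangle inequality and the contraction property of $\rho$ give
$$s\,\rho(w,\p_k(w))\geq\rho(w,\p_{ks}(w))\geq\frac{\mu-1}{\mu+1}.$$
Thus (b) holds with
$$\omega=\left(\frac{\mu-1}{s(\mu+1)}\right)^{s-1}\prod_{j=1}^{\infty}\left(\frac{\mu^j-1}{\mu^j+1}\right)^s>0.\qedhere$$
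\end{proof}

The second lemma supplies the multiplier which separates the $n^{th}$ term of the resolvent series from the rest. It is essential that the constants do not depend on $n$.

\begin{lemma}\label{multiplier}
Let $\lambda\neq0$ and let $M$ be a positive integer. There are constants $0<c_0\leq1/4$ and $C_0$, depending only on $\p$, $\lambda$ and $M$, with the following property. For each $n\geq1$ and each $w$ sufficiently close to $\Sp$, there is an analytic function $\Theta$ on $\B$ with $|\Theta|\leq1$ such that, whenever $0<\delta\leq c_0$ and $\p_n(z)\in D(w,\delta)$,
\begin{itemize}
\item[(i)] $|\Theta(\p_j(z))|\leq\delta^M$ for $0\leq j<n$,
\item[(ii)] $|\Theta(\p_n(z))|\geq c_0$,
\item[(iii)] $\sum_{j>n}|\lambda|^{n-j}|\Theta(\p_j(z))|\leq C_0(\delta^M+2^{-n})$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $A\geq1$ with $e^{-\gamma A/3}\leq(|\lambda|/2)^s$. Let $|w|\geq1/2$ be close enough to $\Sp$ for Lemma~\ref{orbits}(b) to hold, and put $m=\lceil A/(1-|w|)\rceil$. Write $w_k=\p_k(w)$. For $1\leq k\leq n$ choose unit vectors $u_k$ and $v_k$ with
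$$\langle b_w(w_k),u_k\rangle=\langle b_{w_k}(w),v_k\rangle=\rho(w,w_k),$$
and define
$$\Theta(z)=\left\langle z,\frac{w}{|w|}\right\rangle^m\ \prod_{k=1}^n\langle b_w(\p_k(z)),u_k\rangle^M\,\langle b_{w_k}(z),v_k\rangle^M.$$
Every factor has modulus at most one. Since $\log|w|\geq-2(1-|w|)$, Lemma~\ref{orbits}(b) shows that
$$\Theta(w)\geq e^{-2(A+1)}\omega^{2M}.$$
We let $4c_0$ be the number on the right.

Now suppose that $\zeta=\p_n(z)$ lies in $D(w,\delta)$, with $\delta\leq c_0$. The Schwarz lemma gives $|\Theta(\zeta)-\Theta(w)|\leq2\delta$, which proves (ii). If $j<n$, then $\Theta(\p_j(z))$ contains the factor $\langle b_w(\zeta),u_{n-j}\rangle^M$, which proves (i).

For (iii), note that $1-|\zeta|\geq(1-|w|)/3$. By Lemma~\ref{orbits}(a) and the choice of $A$,
$$|\Theta(\p_k(\zeta))|\leq|\p_k(\zeta)|^m\leq e^{-\gamma A\lfloor k/s\rfloor/3}\leq C_0\left(\frac{|\lambda|}{2}\right)^k,\qquad k\geq1,$$
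where $C_0=\max\{1,(2/|\lambda|)^s\}$. When $k\leq n$ this bound improves by the factor $\delta^M$, because
$$|b_{w_k}(\p_k(\zeta))|=\rho(\p_k(\zeta),\p_k(w))\leq\rho(\zeta,w)<\delta.$$
Multiplying by $|\lambda|^{-k}$ and summing over $k=j-n\geq1$ gives (iii).
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $t\geq N$ and suppose that $\p$ satisfies (\ref{hyp}). Then, on $H_t$,
$$\sigma_e(\cp)=\{\lambda:|\lambda|\leq r_e(\cp)\}\quad\mbox{and}\quad\sigma(\cp)=\sigma_e(\cp)\cup\Pi(\p).$$
Moreover, if $0<|\lambda|<r_e(\cp)$, then the range of $\lambda-\cp$ has infinite codimension.
\end{thm}

\begin{proof}
We start with the last assertion. Let $0<|\lambda|<r_e(\cp)$, and assume that the range of $\lambda-\cp$ has finite codimension.

By Lemma~\ref{orbits}(a), every orbit enters $\frac12\B$. Applying the same inequality from that time on, we see that $|\p_k(z)|=O(e^{-\gamma k/2s})$ for each fixed $z$. Choose $m_0$ with $e^{-\gamma m_0/2s}<|\lambda|$. Then $\lambda^{-k}f(\p_k(z))\rightarrow0$ for all $f$ in $H_t^{(m_0)}$ and $z$ in $\B$.

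The space $Y=(\lambda-\cp)H_t^{(m_0)}$ has finite codimension in $H_t$, say $\nu$. Being the range of a bounded operator, it is therefore closed. By the open mapping theorem there is a constant $C_1$ such that each $g$ in $Y$ can be written as $\lambda f-f\circ\p$ with $f\in H_t^{(m_0)}$ and $\|f\|\leq C_1\|g\|$. Iterating this equation, we find
\begin{equation}\label{series}
f(z)=\sum_{j=0}^{\infty}\lambda^{-j-1}g(\p_j(z)),\qquad z\in\B.
\end{equation}
We will produce $g$ in $Y$ with $\|g\|\leq1$ for which one term of (\ref{series}) is large and dominates the others.

Put $M=2N\nu+N+1$, let $c_0$ and $C_0$ be as in Lemma~\ref{multiplier}, and let $0<\delta\leq c_0$. In the rest of this argument, $c$, $C$ and $c_1$ denote positive constants which do not depend on $\delta$, nor on the integer $n$ and the point $w$ that we are about to choose.

Write $e_j=\|\cp^j\|_e$. These numbers are positive, and $e_j^{1/j}\rightarrow r_e(\cp)$. Fix $\ell$ with $|\lambda|<\ell<r_e(\cp)$. Since $e_j/\ell^j\rightarrow\infty$, there are infinitely many $n$ such that $e_j/\ell^j\leq e_n/\ell^n$ for all $j\leq n$. We consider only such $n$. They satisfy
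\begin{equation}\label{record}
\sum_{j=0}^{n-1}|\lambda|^{n-j}e_j\leq e_n\sum_{k=1}^{\infty}\left(\frac{|\lambda|}{\ell}\right)^k\leq Ce_n.
\end{equation}

By Lemma~\ref{local}, there are points $w$ arbitrarily close to $\Sp$ with $M_{\delta}(\p_n,w)\geq c\,\delta^{2N}e_n^2$. Choose one so close to $\Sp$ that Lemma~\ref{multiplier} provides a function $\Theta$, and that
\begin{equation}\label{weak}
\|k_w\circ\p_j\|\leq2e_j,\qquad0\leq j\leq n.
\end{equation}
The latter is possible because $k_w\rightarrow0$ weakly. Let $E=\p_n^{-1}(D(w,\delta))$. For a coordinate function $\beta$ of $b_w$, put $F=\beta\circ\p_n$ and let $\tau$ be the restriction to $E$ of the measure $|\ig F|^2\,dm_t$. One of the $N$ choices of $\beta$ gives
\begin{equation}\label{mass}
\|K_w\|^2\,\tau(E)\geq c\,\delta^{2N}e_n^2,
\end{equation}
and we fix that choice. Lemma~\ref{green}(b), with $\xi=0$ and $\epsilon=1$, shows that
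\begin{equation}\label{carleson}
\|h\|_{L^2(\tau)}\leq C\|h\|,\qquad h\in H_t.
\end{equation}
The same lemma with $h=k_w\circ\p_n$, together with (\ref{kernel}) and (\ref{weak}), gives
\begin{equation}\label{spread}
\|K_w\|^2\,\tau(\{|F-\xi|<\epsilon\})\leq C\epsilon\,e_n^2,\qquad\xi\in\C,\ 0<\epsilon\leq1.
\end{equation}
In particular $\|K_w\|^2\tau(E)\leq Ce_n^2$.

Our test function is
$$g=(Q\circ\beta)\,\Theta\,k_w,$$
where $Q$ is a non-zero polynomial in one variable of degree at most $\nu$. These polynomials, together with zero, form a space of dimension $\nu+1$, so we can choose $Q$ for which $g$ lies in $Y$. Normalize it as
$$Q(x)=\prod_i\frac{x-\xi_i}{1+|\xi_i|},$$
with $Q=1$ if there are no roots. Then $|Q|\leq1$ in the unit disk, so $\|g\|\leq1$. Also, $|Q(x)|\geq(\epsilon/3)^{\nu}$ if $|x|<1$ and $x$ is at distance at least $\epsilon\leq1$ from every root. We estimate the terms of (\ref{series}) in $L^2(\tau)$.

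Consider first $j=n$. Take $\epsilon=c_1\delta^{2N}$. If $c_1$ is small enough, (\ref{mass}) and (\ref{spread}) show that the set where $F$ is within $\epsilon$ of a root of $Q$ carries at most half of the mass of $\tau$. On the rest of $E$, Lemma~\ref{multiplier}(ii) and (\ref{kernel}) give $|g\circ\p_n|\geq c\,\delta^{2N\nu}\|K_w\|$. Using (\ref{mass}) again,
\begin{equation}\label{present}
\|g\circ\p_n\|_{L^2(\tau)}\geq c\,\delta^{2N\nu+N}e_n=c\,\delta^{M-1}e_n.
\end{equation}

For $j<n$, Lemma~\ref{multiplier}(i) gives $|g\circ\p_j|\leq\delta^M|k_w\circ\p_j|$ on $E$. By (\ref{carleson}), (\ref{weak}) and (\ref{record}),
\begin{equation}\label{past}
\sum_{j<n}|\lambda|^{n-j}\|g\circ\p_j\|_{L^2(\tau)}\leq C\delta^M\sum_{j<n}|\lambda|^{n-j}e_j\leq C\delta^Me_n.
\end{equation}

For $j>n$, Lemma~\ref{multiplier}(iii) and (\ref{kernel}) give a pointwise bound on $E$, from which
\begin{equation}\label{future}
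\Big\|\sum_{j>n}\lambda^{n-j}g\circ\p_j\Big\|_{L^2(\tau)}\leq C(\delta^M+2^{-n})\|K_w\|\,\tau(E)^{1/2}\leq C(\delta^M+2^{-n})e_n.
\end{equation}

On the other hand, the function $f$ in (\ref{series}) has $\|f\|\leq C_1$, so $\|f\|_{L^2(\tau)}\leq C$ by (\ref{carleson}). Combining this with (\ref{present}), (\ref{past}) and (\ref{future}), we arrive at
$$|\lambda|^{-n-1}e_n\left(c\,\delta^{M-1}-C\delta^M-C2^{-n}\right)\leq C.$$
Fix $\delta$ so small that $c\,\delta^{M-1}>C\delta^M$, and let $n\rightarrow\infty$. Since $|\lambda|^{-n}e_n\rightarrow\infty$, this is a contradiction, and the last assertion is proved.

Thus $\lambda-\cp$ is not Fredholm for $0<|\lambda|<r_e(\cp)$. As $\sigma_e(\cp)$ is closed and non-empty, it is the closed disk of radius $r_e(\cp)$.

The part of the spectrum outside this disk is found by a familiar argument. The subspaces $H_t^{(k)}$ are invariant for $\cp$. On $H_t^{(k)}/H_t^{(k+1)}$, identified with the homogeneous polynomials of degree $k$, the induced operator is composition with $\p'(0)$. Putting $\p'(0)$ in triangular form, we see that the eigenvalues of this operator are the products of $k$ eigenvalues of $\p'(0)$. If $\lambda$ is such a product, then $\lambda-\cp$ does not induce a surjection of the finite-dimensional space $H_t/H_t^{(k+1)}$. Hence $\Pi(\p)\subset\sigma(\cp)$.

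Conversely, let $\lambda\in\sigma(\cp)$ with $|\lambda|>r_e(\cp)$. Then $\lambda-\cp$ is Fredholm of index zero, so $f\circ\p=\lambda f$ for some non-zero $f$. The lowest non-zero homogeneous part of $f$ is an eigenvector, with eigenvalue $\lambda$, for composition with $\p'(0)$. Therefore $\lambda\in\Pi(\p)$.
\end{proof}

\section{Maps analytic on the closed ball}

Theorem~\ref{main} reduces the spectrum to the single number $r_e(\cp)$. We now compute this number for maps which extend analytically across $\Sp$.

Let $\psi$ be a self-map of $\B$ which is analytic in a neighborhood of $\overline{\B}$. Suppose that $\zeta$ and $\eta=\psi(\zeta)$ both lie in $\Sp$. The function $\re\langle\psi,\eta\rangle$ attains its maximum over $\overline{\B}$ at $\zeta$. By Lagrange's rule and Hopf's lemma, there is a number $d=d(\psi,\zeta)>0$ with
\begin{equation}\label{dilation}
\langle\psi'(\zeta)v,\eta\rangle=d\,\langle v,\zeta\rangle,\qquad v\in\C^N.
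\end{equation}
This is the first order datum of $\psi$ at $\zeta$. The second order datum is the real quadratic form
$$P(v)=d|v|^2-\re\langle\psi''(\zeta)(v,v),\eta\rangle,\qquad v\in\zeta^{\perp},$$
on the complex tangent space $\zeta^{\perp}=\{v:\langle v,\zeta\rangle=0\}$. We use the following theorem, due to Wogen \cite{wogen} for $t=N$ and to Koo and Smith \cite{ks} for $t>N$: {\it for such $\psi$, the operator $C_{\psi}$ is bounded on $H_t$ if and only if $P$ is positive definite at every $\zeta\in\Sp$ with $\psi(\zeta)\in\Sp$.} In that case we set
$$J(\psi,\zeta)=d^{\,N-1-t}(\det P)^{-1/2}.$$
The determinant is taken in a real orthonormal basis of $\zeta^{\perp}$, and is $1$ when $N=1$.

The next lemma evaluates the kernel test. Its proof uses the same kind of second order expansion as the proof of Wogen's theorem.

\begin{lemma}\label{limit}
Let $\psi$ be a self-map of $\B$, analytic in a neighborhood of $\overline{\B}$, with $C_{\psi}$ bounded on $H_t$. Then each $\eta$ in $\Sp$ has finitely many preimages in $\Sp$, and
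$$\limsup_{w\rightarrow\eta}\|C_{\psi}k_w\|^2=\sum_{\psi(\zeta)=\eta}J(\psi,\zeta).$$
\end{lemma}

\begin{proof}
Put $u_w(z)=1-\langle\psi(z),w\rangle$. The zeros of $u_{\eta}$ in $\overline{\B}$ are the preimages of $\eta$. Let $\zeta$ be one of them, with data $d$ and $P$, and put $q(v)=\frac12\langle\psi''(\zeta)(v,v),\eta\rangle$.

Given $p\in\Sp$ near $\zeta$, write a point of $\overline{\B}$ as $z=(1-x)p+v$ with $v\perp p$. We identify $p^{\perp}$ with $\zeta^{\perp}$ by a unitary map which tends to the identity as $p\rightarrow\zeta$. Near $p$ we use the coordinates $(y,s,v)$, where
$$y=1-|z|^2=2\re x-|x|^2-|v|^2,\qquad s=\im x.$$
Note that $|v|^2\leq2|x|$ and that $x=\frac12(y+|v|^2)+is+O(|x|^2)$. Suppose that $p$ and $w$ satisfy
\begin{equation}\label{critical}
\langle\psi'(p)v,w\rangle=0\quad\mbox{for all }v\perp p.
\end{equation}
Taylor's formula then gives
$$u_w(z)=u_w(p)+\langle\psi'(p)p,w\rangle x-\tfrac12\langle\psi''(p)(v,v),w\rangle+O(|x|^{3/2}).$$
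Consequently, as $w\rightarrow\eta$ and $p,z\rightarrow\zeta$,
\begin{equation}\label{taylor}
u_w(z)=u_w(p)+\Lambda+o(|x|),\qquad\Lambda=\tfrac12\left(d\cdot y+P(v)\right)+i\left(d\cdot s-\im q(v)\right).
\end{equation}
Since $P$ is positive definite, we have $\re\Lambda\geq0$ and $|\Lambda|\geq c(y+|s|+|v|^2)\geq c'|x|$, with $c,c'>0$. By (\ref{dilation}), condition (\ref{critical}) holds for $w=\eta$ and $p=\zeta$. Thus (\ref{taylor}) shows that $\zeta$ is an isolated zero of $u_{\eta}$ in $\overline{\B}$, and the number of preimages is finite.

Now let $w\rightarrow\eta$ within $\B$. Take a small closed neighborhood $V$ of $\zeta$ in $\overline{\B}$ containing no other zero of $u_{\eta}$. Let $p$ be a point at which $|u_w|$ is smallest on $V$, and put $\epsilon=|u_w(p)|$. Then
$$1-|w|\leq\epsilon\leq|u_w(\zeta)|\rightarrow0,$$
so $p\rightarrow\zeta$. The function $u_w$ is non-constant and has no zeros, so $p$ lies in $\Sp$. Lagrange's rule for $\re\log u_w$ shows that (\ref{critical}) holds and that $\langle\psi'(p)p,w\rangle/u_w(p)$ is non-negative. The numerator tends to $d>0$, so $u_w(p)=\epsilon(1+o(1))$. Since $|\epsilon+\Lambda|\geq\max\{\epsilon,|\Lambda|\}$, Equation~(\ref{taylor}) becomes
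\begin{equation}\label{model}
u_w(z)=(\epsilon+\Lambda)(1+o(1)).
\end{equation}
If $w=r\eta$, we may instead take $p=\zeta$, and then (\ref{model}) holds with $\epsilon=1-r$.

Let $\mu_t$ be the probability measure which defines the norm of $H_t$. Near $p$ we have $d\mu_t=(1+o(1))\,d\mu^0$, where $d\mu^0$ is a fixed constant times Lebesgue measure in $(y,s,v)$ weighted by $y^{t-N-1}$. When $t=N$, it is a fixed constant times Lebesgue measure in $(s,v)$ on $\{y=0\}$. Make the substitution
$$y'=d\cdot y,\qquad s'=d\cdot s-\im q(v),\qquad v'=Tv,$$
where $T$ is real-linear and $|Tv|^2=P(v)$. Integrating over all $y\geq0$, $s$ and $v$, we get
$$\int|\epsilon+\Lambda|^{-2t}\,d\mu^0=J(\psi,\zeta)\int\left|\epsilon+\tfrac12(y'+|v'|^2)+is'\right|^{-2t}d\mu^0=J(\psi,\zeta)\,I\,\epsilon^{-t}.$$
Here we used that the dilation $(y,s,v)\mapsto(Ry,Rs,\sqrt{R}v)$ multiplies $\mu^0$ by $R^t$. This also shows that $I$ is finite; it depends only on $N$ and $t$. The part of the integral outside a fixed neighborhood of the origin stays bounded as $\epsilon\rightarrow0$.

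We have $\|C_{\psi}k_w\|^2=(1-|w|^2)^t\int|u_w|^{-2t}\,d\mu_t$. Outside the neighborhoods $V$ of the preimages of $\eta$, the function $|u_w|$ stays away from zero as $w\rightarrow\eta$, so that region contributes nothing in the limit. Let $w\rightarrow\eta$, and then shrink the neighborhoods. Since $\epsilon\geq1-|w|$ at each preimage, we obtain
$$\limsup_{w\rightarrow\eta}\|C_{\psi}k_w\|^2\leq2^tI\sum_{\psi(\zeta)=\eta}J(\psi,\zeta),$$
and the right side is the limit along the radius $w=r\eta$. Taking $\psi$ to be the identity shows that $2^tI=1$.
\end{proof}

\begin{thm}\label{radius}
Let $\p$ be a self-map of $\B$, analytic in a neighborhood of $\overline{\B}$, with $\cp$ bounded on $H_t$. Then
$$r_e(\cp)=\lim_{n\rightarrow\infty}\Big(\sup_{\eta\in\Sp}\ \sum_{\p_n(\zeta)=\eta}J(\p_n,\zeta)\Big)^{1/2n}.$$
If $\p$ also satisfies (\ref{hyp}), then $\sigma(\cp)$ is the union of $\Pi(\p)$ and the closed disk of this radius centered at the origin.
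\end{thm}

\begin{proof}
Each $\p_n$ is analytic in a neighborhood of $\overline{\B}$ and induces a bounded operator. By Lemma~\ref{limit} and the compactness of $\Sp$, the supremum in the statement equals $\kappa(\p_n)$. By Corollary~\ref{kappa} it is comparable to $\|\cp^n\|_e^2$, with constants independent of $n$. The first assertion now follows from the spectral radius formula in the Calkin algebra, and the second from Theorem~\ref{main}.
\end{proof}

\section{Maps with large spectrum}

In one variable, $J(\p_n,\zeta)$ is just $|\p_n'(\zeta)|^{-t}$. In the ball the factor $(\det P)^{-1/2}$ can grow exponentially along an orbit, and it can outweigh the first order factor. Our final theorem arranges this with a map which preserves a complex-tangential circle in $\Sp$ and contracts strongly along that circle at one point.

\begin{thm}\label{example}
Let $N=2$ and $0\leq c<1$. The entire map
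$$\p(z)=\left(\frac{1+z_1^2+z_2^2}{2}\right)^7\big(z_1\cos cz_2+z_2\sin cz_2,\ z_2\cos cz_2-z_1\sin cz_2\big)$$
takes $\B$ into itself and satisfies (\ref{hyp}), with $a=0$, for every $t\geq2$. On $H_t$,
$$\sigma(\cp)=\left\{\lambda:|\lambda|^2\leq\frac{8^{1/2-t}}{1-c}\right\}\cup\{2^{-7j}:j=0,1,2,\dots\}.$$
In particular, the spectral radius of $\cp$ tends to infinity as $c\rightarrow1$.
\end{thm}

\begin{proof}
Write $\p=p^7R$, where $p(z)=(1+z_1^2+z_2^2)/2$. Let $z\in\overline{\B}$, and let $y$ be the length of the real vector $(\im z_1,\im z_2)$. Since $|z_1^2+z_2^2|\leq1$ and $\re(z_1^2+z_2^2)\leq1-2y^2$, we have
$$|p(z)|^2\leq1-y^2\leq e^{-y^2}.$$
The map $R$ multiplies the unitary coordinates $z_{\pm}=(z_1\pm iz_2)/\sqrt2$ by $e^{\mp icz_2}$. Since $|c\im z_2|\leq y$ and
$$\left||z_+|^2-|z_-|^2\right|=2|\im(z_1\overline{z_2})|\leq2y,$$
it follows that
$$|R(z)|^2\leq\cosh2y+2y\sinh2y\leq(1+4y^2)\cosh2y\leq e^{6y^2}.$$
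Thus $|\p(z)|^2\leq e^{-y^2}$. When $y=0$ we have $|\p(z)|=p(z)^7|z|$. Hence $\p$ maps $\B$ into $\B$, and $|\p|=1$ on $\overline{\B}$ exactly at the points $\zeta_{\theta}=(\cos\theta,\sin\theta)$. Clearly $\p(0)=0$ and $\p'(0)=2^{-7}I$.

For $0\leq r\leq1$,
$$\p(r\zeta_{\theta})=r\left(\frac{1+r^2}{2}\right)^7\zeta_{\theta-cr\sin\theta}.$$
Therefore $\p(\zeta_{\theta})=\zeta_{g(\theta)}$ with $g(\theta)=\theta-c\sin\theta$, and $d(\p,\zeta_{\theta})=8$. It follows that $|\p_n|=1$ exactly on the circle $\{\zeta_{\theta}\}$, where $\p_n$ acts by the diffeomorphism $g_n$. By (\ref{dilation}) and the chain rule, $d(\p_n,\zeta_{\theta})=8^n$. Also
$$(1-c)^n\leq g_n'(\theta)\leq2^n,$$
with equality on the left at $\theta=0$.

The complex tangent space at $\zeta_{\theta}$ is spanned by $\tau=(-\sin\theta,\cos\theta)$. Differentiate the identity $\p_n(\zeta_{\theta})=\zeta_{g_n(\theta)}$ twice in $\theta$, and take the inner product with $\eta=\zeta_{g_n(\theta)}$. This gives
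$$\langle\p_n''(\zeta_{\theta})(\tau,\tau),\eta\rangle=8^n-g_n'(\theta)^2.$$
The form $P$ belonging to $\p_n$ at $\zeta_{\theta}$ is therefore
$$P((\alpha+i\beta)\tau)=g_n'(\theta)^2\alpha^2+\left(2\cdot8^n-g_n'(\theta)^2\right)\beta^2,\qquad\alpha,\beta\in{\mathbb R}.$$
It is positive definite. The case $n=1$ shows that $\cp$ is bounded on $H_t$, so (\ref{hyp}) holds. Moreover,
$$J(\p_n,\zeta_{\theta})=\frac{8^{n(1-t)}}{g_n'(\theta)\sqrt{2\cdot8^n-g_n'(\theta)^2}}.$$
Each sum in Theorem~\ref{radius} has at most one term, and the expression under the square root lies between $8^n$ and $2\cdot8^n$. The supremum over $\eta$ is thus within a factor $\sqrt2$ of $8^{n(1/2-t)}(1-c)^{-n}$. Theorem~\ref{radius} completes the proof.
\end{proof}

These maps also show why the kernel test has to use the operators rather than the adjoints. We have $(\cp^*)^nK_w=K_{\p_n(w)}$, so the Julia--Carath\'eodory theorem in the ball (\cite{rudin}, Section 8.5) gives
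$$\limsup_{|w|\rightarrow1}\|(\cp^*)^nk_w\|=8^{-nt/2}.$$
The adjoints therefore suggest the radius $8^{-t/2}$ for every $c$, whereas the true radius is larger by the factor $8^{1/4}(1-c)^{-1/2}$.

\end{document}
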